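\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\begin{document}
\title{A necessary and sufficient condition for summability in nonlinear totally characteristic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the divergent formal solution of a nonlinear totally characteristic equation $(t\partial_t)^mu=F(t,x,\{(t\partial_t)^j\partial_x^\alpha u\})$ of arbitrary order, whose Gevrey order was found by Lastra and Tahara. An explicit set $\Sigma$ of directions is attached to the linear part. The formal solution is multisummable in $x$ in every direction outside $\Sigma$, for every summable inhomogeneous term. Conversely, except in an explicit borderline case, summability with coefficients holomorphic in $t$ fails for some such term in every open interval that meets $\Sigma$. The set $\Sigma$ may contain arcs, or every direction. We also give a holomorphic second order equation, satisfying the Poincar\'e condition, whose formal solution is not the asymptotic expansion of a true solution on any product of a disc and a sector.
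\end{abstract}

\section{Introduction}

For ordinary differential equations, Maillet's theorem is the first half of a larger statement: formal power series solutions are multisummable \cite{braaksma}, and so they determine true solutions on sectors. In this paper we determine when the second half holds for nonlinear totally characteristic partial differential equations.

Let $\BN=\{0,1,\ldots\}$, $\BN^*=\BN\setminus\{0\}$ and $I_m=\{(j,\alpha)\in\BN^2\,;\,j+\alpha\le m,\ j<m\}$. We put $\bz=\{z_{j,\alpha}\}_{(j,\alpha)\in I_m}$, $\theta=x\partial_x$, $[\rho]_\alpha=\rho(\rho-1)\cdots(\rho-\alpha+1)$ and $[y]_+=\max\{y,0\}$. The imaginary unit is $\ii$.

We consider the equation
\begin{equation}\label{e1}
(t\partial_t)^mu=F\bigl(t,x,\{(t\partial_t)^j\partial_x^\alpha u\}_{(j,\alpha)\in I_m}\bigr),\qquad u(0,x)\equiv0,
\end{equation}
under the following assumptions:
\begin{itemize}
\item[A$_1$)] $F(t,x,\bz)$ is holomorphic near the origin;
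\item[A$_2$)] $F(0,x,\boldsymbol0)\equiv0$;
\item[A$_3$)] $(\partial F/\partial z_{j,\alpha})(0,x,\boldsymbol0)=x^\alpha c_{j,\alpha}(x)$ with $c_{j,\alpha}$ holomorphic at $x=0$.
\end{itemize}
With $C(x;\lambda,\rho)=\lambda^m-\sum_{I_m}c_{j,\alpha}(x)\lambda^j[\rho]_\alpha$ and $f(t,x)=F(t,x,\boldsymbol0)$, the equation becomes
\begin{equation}\label{e2}
C(x;t\partial_t,\theta)u=f(t,x)+R_2\bigl(t,x,\{(t\partial_t)^j\partial_x^\alpha u\}\bigr),\qquad
R_2=\sum_{|\bn|\ge1,\ q+|\bn|\ge2}a_{q,\bn}(x)t^q\bz^{\bn}.
\end{equation}
Under a non-resonance condition (N) and the generalized Poincar\'e condition (GP), Lastra and Tahara \cite{LT} proved that the formal solution has Gevrey order $(s_0,\sigma_0)$ in $(t,x)$, with explicit indices which are generically optimal. The case $m=1$ is due to Chen, Luo and Tahara \cite{CLT}. The solution converges if $\sigma_0=1$. If $\sigma_0>1$, two questions remain:
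\begin{itemize}
\item[a)] Is the formal solution the asymptotic expansion of a true solution?
\item[b)] In which directions is it summable or multisummable?
\end{itemize}

For $m=1$, Luo, Chen and Zhang \cite{LCZ} proved summability in $x$ outside a countable set of directions, under a hypothesis ensuring $s_0=1$. Without that hypothesis they obtained true solutions on conical domains; see also \cite{CLZ}. They suggested \cite[\S1.3]{LCZ} that their results might extend to higher order by means of multisummability.

We show that this extension is false in general, already for $m=2$, and that even a) can have a negative answer (Theorem~\ref{counter}). We answer b) by an explicit criterion, for every order and any number of levels (Theorem~\ref{main}). The criterion cannot be read from the Stokes directions of the ordinary differential operators $C(x;k,\theta)$. Their singular points and turning points may tend to $x=0$ as $k\to\infty$, and this produces whole arcs of singular directions.

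Summability for other classes of singular equations is studied in \cite{ouchi1,ouchi2,TY}. We pass from one level to the next as Braaksma \cite{braaksma} does. The use of face polynomials to bound a symbol from below, and the freezing of coefficients, come from the theory of parabolic operators \cite{GV}. The majorant argument is adapted from \cite{GT,LT}.

Section~\ref{s2} contains the definitions, the results and some examples. Section~\ref{s3} provides the linear and nonlinear estimates. Sufficiency of the criterion is proved in Section~\ref{s4}, and necessity in Section~\ref{s5}. Section~\ref{s6} treats the counterexample.

\section{Main result}\label{s2}

\subsection{On the Gevrey indices}

We recall what we need from \cite{LT}. Set $c_{m,0}=-1$. If $c_{j,\alpha}\not\equiv0$, write
$$-c_{j,\alpha}(x)=\gamma_{j,\alpha}x^{p_{j,\alpha}}(1+O(x)),\qquad\gamma_{j,\alpha}\ne0,\quad p_{j,\alpha}\in\BN.$$
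Let $\mathcal N_0$ be the convex hull of the quadrants $(j,\alpha)+(-\infty,0]^2$ with $p_{j,\alpha}=0$, and let $(m_h,n_h)$ be its vertices. By \cite[Lemma 1]{LT}, conditions (N) and (GP) together mean that, for some $c>0$,
$$|C(0;k,l)|\ge c\sum_hk^{m_h}l^{n_h}\qquad\mbox{for all }(k,l)\in\BN^*\times\BN.$$
The index $\sigma_0$ is the least $\sigma\ge1$ such that all the points $(j,\alpha-(\sigma-1)p_{j,\alpha})$ lie in $\mathcal N_0$. By \cite[Lemma 7]{LT}, $s_0$ is the least $s\ge1$ such that
\begin{equation}\label{index}
j+\alpha+(\sigma_0-1)[\alpha-\mu]_+-m\le(s-1)(q+|\bn|-1)
\end{equation}
whenever $n_{j,\alpha}>0$ and $a_{q,\bn}$ has order $\mu<\infty$ at $x=0$. In particular $s_0-1\le m(\sigma_0-1)$.

\emph{Throughout the paper we assume A$_1$)--A$_3$), (N), (GP) and $\sigma_0>1$.} In (\ref{e2}) we allow any formal series $f=\sum_{k\ge1}f_k(x)t^k$. The operators $\cC_k=C(x;k,\theta)$ are bijective on $\BC[[x]]$, so there is a unique formal solution $u=\sum_{k\ge1}u_k(x)t^k$. Writing $\bz^{\bn}=\prod_{\iota=1}^{|\bn|}z_{j_\iota,\alpha_\iota}$, it is given by
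\begin{equation}\label{rec}
\cC_ku_k=f_k+\sum_{q,\bn}a_{q,\bn}\sum_{q+k_1+\cdots+k_{|\bn|}=k}\ \prod_\iota k_\iota^{j_\iota}\partial_x^{\alpha_\iota}u_{k_\iota}.
\end{equation}

\subsection{Multisummability}

Fix levels $\bk=(\kappa_1,\ldots,\kappa_r)$ with $1/(\sigma_0-1)=\kappa_1<\cdots<\kappa_r$. The number $r\ge1$ and the higher levels are arbitrary. Put $\nu_i=1/\kappa_i$ and $\nu_{r+1}=0$.

Let $v=\sum v_lx^l$ have coefficients in a Banach space, and let $d\in\BR$. We say that $v$ \emph{reaches level} $1$ if $V_1(\xi)=\sum v_l\xi^l/\Gamma(1+\nu_1l)$ converges near $0$. It \emph{reaches level $i+1$ in the direction} $d$ if it reaches level $i$ and $V_i$ extends to an unbounded sector around $\arg\xi=d$ with
$$\|V_i(\xi)\|\le A\exp\bigl(A|\xi|^{1/(\nu_i-\nu_{i+1})}\bigr)$$
for some $A$. Then $V_{i+1}$ denotes \'Ecalle's acceleration of $V_i$ along $d$, or its Laplace transform if $i=r$. It is holomorphic on a bounded sector around $d$, where it is asymptotic to $\sum v_l\xi^l/\Gamma(1+\nu_{i+1}l)$. The series is \emph{$\bk$-summable in the direction} $d$ if it reaches level $r+1$, and $V_{r+1}$ is its sum. For $r=1$ this is $\kappa_1$-summability. See \cite[Chapters 10, 11]{balser}.

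\begin{defin}
For $s\ge1$ and $H>0$, let $\mathbb E_{s,H}$ be the Banach space of series $\sum_{k\ge1}a_kt^k$ with norm $\sup_k|a_k|/(H^kk!^{s-1})$. We denote by $\cS^s_d$ the set of series in $(t,x)$ which, for some $H$, are $\bk$-summable in the direction $d$ as elements of $\mathbb E_{s,H}[[x]]$.
\end{defin}

Thus $\cS_d^1$ consists of the series that are holomorphic in $t$ and multisummable in $x$.

\subsection{On the singular directions}

A \emph{limit polynomial of slope} $\beta>0$ is a nonzero polynomial of the form
$$P(X,Y)=\lim_{T\to+\infty}T^{-\chi}\,C(T^{-\beta}X;\lambda,TY),\qquad\chi\in\BR.$$
Here either $\lambda=k\in\BN^*$ is fixed (\emph{first kind}, denoted $P^k_\beta$), or $\lambda=T^\tau$ with $\tau>0$ (\emph{second kind}, denoted $P_{\tau,\beta}$).

The polynomials of the first kind are attached to the usual Newton polygon of $\cC_k$. The polynomial $P_{\tau,\beta}$ is the sum of $\gamma_{j,\alpha}X^{p_{j,\alpha}}Y^\alpha$ over the pairs $(j,\alpha)$ that maximize $\tau j+\alpha-\beta p_{j,\alpha}$. So those of the second kind are finite in number, and correspond to faces of a polyhedron in $\BR^3$.

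\begin{defin}
For $1\le i\le r$, let $\Sigma_i$ be the set of all directions
$$d\equiv\arg X+\nu_i\arg Y\pmod{2\pi},\qquad XY\ne0,\quad|\arg Y|\le\pi/2,$$
where $(X,Y)$ is a zero of a limit polynomial of slope $\beta\in(\nu_{i+1},\nu_i]$. We set $\Sigma=\Sigma_1\cup\cdots\cup\Sigma_r$. We call $C$ neutral if some $P_{\tau,\beta}$ with $\beta\le\nu_1$ has a factor $Y-\ii y$ with $y\in\BR\setminus\{0\}$.
\end{defin}

\subsection{Main results}

Some statements about series that also diverge in $t$ use the condition
$$c_{j,\alpha}(0)=0\quad\mbox{for all $(j,\alpha)\in I_m$ with $j+\alpha=m$}.\leqno{\rm(V)}$$
It always holds when $m=1$, because $\sigma_0>1$.

\begin{theo}[Main Theorem]\label{main}
Let $u$ be the formal solution of (\ref{e2}).
\begin{itemize}
\item[(i)] If $d\notin\Sigma$, $s\ge s_0$ and $f\in\cS_d^s$, then $u\in\cS^s_d$. In particular, the formal solution of (\ref{e1}) belongs to $\cS_d^{s_0}$ for every $d\notin\Sigma$.
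\item[(ii)] Suppose that $C$ is not neutral. Let $s=1$, or let $s\ge1$ be arbitrary if (V) holds. If an open interval $I$ meets $\Sigma$, then there are $d\in I$ and $f\in\cS_d^1$ such that $u\notin\cS_d^s$.
\end{itemize}
\end{theo}

Both parts hold for each given $R_2$. Hence we have the following criterion.

\begin{corol}
Suppose that $C$ is not neutral, and that $s_0=1$ or (V) holds. Let $I$ be an open interval. The implication $f\in\cS_d^{s_0}\Rightarrow u\in\cS_d^{s_0}$ holds for all $d\in I$ if and only if $I\cap\Sigma=\emptyset$.
\end{corol}

\begin{theo}[True solutions]\label{true}
Let $u$ be the formal solution of (\ref{e1}) and let $d\notin\Sigma$. Let $U_k$ be the sum of $u_k$ in the direction $d$. There are $\varepsilon>0$ and a bounded sector $S$, bisected by $d$ and of opening larger than $\pi/\kappa_r$, such that $\sum U_k(x)t^k$ converges to a solution of (\ref{e1})
\begin{itemize}
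\item[(a)] on $\{x\in S,\ |t|<\varepsilon\}$, if $s_0=1$;
\item[(b)] on $\{x\in S,\ |t|<\varepsilon|x|^m\}$, if (V) holds.
\end{itemize}
\end{theo}

In Theorem~\ref{main}(ii) the series $f$ may be divergent. The next result shows that the obstruction also occurs with holomorphic data, and in a stronger form.

\begin{theo}[Non-existence]\label{counter}
For $b\in\BC\setminus[0,\infty)$, the equation
\begin{equation}\label{ex}
\Bigl(t\partial_t-\frac t{1-t}-x^2\partial_x\Bigr)(t\partial_t-b\,x\partial_x)u=\frac{tx}{1-t}
\end{equation}
satisfies A$_1$)--A$_3$), (N) and (GP), with $(s_0,\sigma_0)=(1,2)$. Its formal solution is
$$u=\sum_{k,l\ge1}\frac{(l-1)!}{k-bl}\,t^kx^l.$$
If $\re b<0$, then $u$ is holomorphic in $t$ and $1$-summable in every direction $d\not\equiv0$. If $b=2+\ii$, there is no holomorphic solution $\sum_{k\ge1}U_k(x)t^k$, on any product of a disc $|t|<\varepsilon$ and a sector with vertex $x=0$, such that each $U_k$ is asymptotic to $u_k$.
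\end{theo}

\noindent\textbf{Example 1.} Let $C(x;\lambda,\theta)=\sum_{j+\alpha\le m}e_{j,\alpha}(x)\lambda^j(x^{\kappa+1}\partial_x)^\alpha$ with $\kappa\in\BN^*$, $e_{m,0}=1$ and $e_{0,m}(0)\ne0$. Take $\bk=(\kappa)$. Apart from monomials, the limit polynomials of slope at most $1/\kappa$ are
$$\sum_{j+\alpha\le m}e_{j,\alpha}(0)k^j\xi^\alpha\quad(k\in\BN^*),\qquad\sum_{j+\alpha=m}e_{j,\alpha}(0)\xi^\alpha,\qquad\mbox{where }\xi=X^\kappa Y.$$
So $\Sigma$ is the countable set of $d$ such that $\kappa d$ is an argument of a root. Condition (V) holds. For $m=1$ we recover Theorems 1.1 and 1.3 of \cite{LCZ}.

\medskip
\noindent\textbf{Example 2.} The model equation in \cite[\S2.4]{LT} has $C=\lambda^4+\rho^2-x\lambda^2\rho^2$. Take $\bk=(1)$. The relevant polynomials are $1+Y^2-XY^2$, $Y^2(1-X)$ and $1-XY^2$. At their zeros $XY$ equals $Y+1/Y$, $Y$ and $1/Y$ respectively. Hence $\Sigma=[-\pi/2,\pi/2]$ modulo $2\pi$, although every $\cC_k$ is regular singular at $0$. Here (V) holds and $C$ is not neutral.

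\medskip
\noindent\textbf{Example 3.} Let $C=(\lambda-x\rho)(\lambda-x^2\rho)$. For $\bk=(1)$ we find $\Sigma=[-\pi/4,\pi/4]\cup[3\pi/4,5\pi/4]$. For $\bk=(1,2)$ we find $\Sigma=[-\pi/4,\pi/4]\cup\{\pi\}$.

\medskip
\noindent\textbf{Remark.} If $C$ is neutral then $\Sigma=\BR$, and we do not decide whether summability holds. It cannot hold stably. Indeed, for suitable arbitrarily small real $\eta$, the symbol $C(x;\lambda,e^{\ii\eta}\rho)$ is not neutral and still has $\Sigma=\BR$.

\section{Some preparatory discussions}\label{s3}

We fix a level $i$ and write $\nu=\nu_i$, $\nu'=\nu_{i+1}$ and $\omega=\nu/(\nu-\nu')\ge1$. The letter $M$ denotes constants independent of $k$.

If $v$ reaches level $i$, we put $\check v(\zeta)=\frac d{d\zeta}V_i(\zeta^\nu)$. The growth condition at this level becomes $\check v=O(\exp(A|\zeta|^\omega))$ at infinity. We use the following standard facts \cite{balser,braaksma}. The scalar series that reach level $i$ in a given direction form an algebra. It contains $\BC\{x\}$, and it is stable under $\partial_x$ and under division by $x$ when this is possible. For series without constant term,
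$$(v\tilde v)^\vee=\check v*\check{\tilde v},\qquad(x^l)^\vee=K_l:=\frac{\zeta^{\nu l-1}}{\Gamma(\nu l)},\qquad(\theta v)^\vee=\vartheta\check v:=\nu^{-1}\partial_\zeta(\zeta\check v).$$
The transform of $v(e^wx)$ is $e^{w/\nu}\check v(e^{w/\nu}\zeta)$.

Fix integers $J\ge m\nu$ and $n_0\ge(J+1)/\nu$. For $v=\sum v_lx^l$ put $v^\sharp=\sum_{l\ge n_0}v_lx^l$, and denote its transform by $\check v^\sharp$. This transform is $O(\zeta^J)$ at the origin.

\subsection{On the limit polynomials}

Write $C=\sum_\alpha C_\alpha(x,\lambda)[\rho]_\alpha$ and set
$$\Phi(x;k,\rho)=k^m+\sum_\alpha|C_\alpha(x,k)||\rho|^\alpha.$$

\begin{lemma}\label{seq}
Let $(x_n;k_n,\rho_n)$ be a sequence along which $C/\Phi\to0$, with $x_n\to0$, $\rho_n\to\infty$, $\arg x_n\to\varphi$ and $\arg\rho_n\to\psi$. Put $y_n=(\log k_n,\log|\rho_n|,\log|x_n|)$, and let $\mathcal L$ be a finite set of linear forms on $\BR^3$. After passing to a subsequence, there is a limit polynomial $P_{\tau,\beta}$ or $P^k_\beta$ (in which case we put $\tau=0$) such that:
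\begin{itemize}
\item[(i)] it has a zero with $XY\ne0$, $\arg X=\varphi$ and $\arg Y=\psi$;
\item[(ii)] each $\ell\in\mathcal L$ is zero, positive or negative at $(\tau,1,-\beta)$ according as $\ell(y_n)$ converges, tends to $+\infty$ or tends to $-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $k_n\to\infty$ or that $k_n=k$ is constant. In the first case, let $E_1,E_2,\ldots$ be the monomials $\gamma_{j,\alpha}x^{p_{j,\alpha}}k^j\rho^\alpha$. In the second, let them be the leading monomials at $x=0$ of the nonzero functions $C_\alpha(x,k)\rho^\alpha$. Along the sequence,
$$C=\sum_hE_h(1+o(1)),\qquad\Phi=O(\max_h|E_h|),$$
where in the second case we use $C_0(0,k)\ne0$. We may assume that $|E_1|$ is always the largest.

Add to $\mathcal L$ the three coordinates and the linear parts of the affine functions $\log|E_h/E_1|$. Pass to a subsequence on which every $\ell(y_n)$ has a limit in $[-\infty,\infty]$. Let $W$ be the common kernel of the forms with a finite limit, and write $y_n=y_n'+y_n''\in W\oplus W^\perp$. Then $y_n''$ converges. So for a fixed large $n$, the vector $y'_n$ has the signs required in (ii). It is a positive multiple of some $(\tau,1,-\beta)$ with $\beta>0$, and $\tau>0$ exactly in the first case.

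The monomials of maximal weight for this vector are precisely those with $E_h/E_1\not\to0$. The moduli of their ratios depend only on $y_n''$. Dividing $C$ by $E_1$ and passing to the limit, we see that their sum vanishes at the point $(\lambda,Y,X)$ with logarithmic moduli $\lim y_n''$ and arguments $0,\psi,\varphi$. In the first case, quasi-homogeneity allows us to take $\lambda=1$. This gives (i).
\end{proof}

\begin{corol}\label{ell}
If $d\notin\Sigma_i$, then for every $r_1>0$ there is $c>0$ such that $|C|\ge c\Phi$ whenever $k\in\BN^*$ and
\begin{equation}\label{region}
|\arg\rho|\le\pi/2,\quad|\arg x+\nu\arg\rho-d|\le c,\quad|x||\rho|^\nu\ge r_1,\quad|x||\rho|^{\nu'}\le c.
\end{equation}
\end{corol}

\begin{proof}
Otherwise take a counterexample for each $c=1/n$. Then $\rho_n\to\infty$ and $x_n\to0$. Apply Lemma~\ref{seq} to a subsequence, with the forms $\log|x|+\nu\log|\rho|$ and $\log|x|+\nu'\log|\rho|$. We get $\nu'<\beta\le\nu$, and so $d\in\Sigma_i$.
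\end{proof}

\subsection{On an auxiliary equation}

Let $|w|\le1$. In the variable $z$ defined by $x=z^{-\nu}$ we have $\theta=-\nu^{-1}z\partial_z$, and
$$C(e^wx;k,\theta)=\sum_{\alpha=0}^mA_\alpha(z)(-\partial_z)^\alpha,$$
where $z^{-\alpha}A_\alpha$ is holomorphic in $z^{-\nu}$. Put $A(z,\zeta)=\sum A_\alpha(z)\zeta^\alpha$. If $C$ and $\Phi$ are evaluated at $(e^wz^{-\nu};k,\rho)$ with $\rho=z\zeta/\nu$ and $|\rho|\ge1$, then
\begin{equation}\label{symb}
|A(z,\zeta)-C|\le M\Phi/|\rho|,\qquad k^m+\sum_\alpha|A_\alpha(z)\zeta^\alpha|\le M\Phi.
\end{equation}
For $T(z)$ holomorphic and of polynomial growth in a right half-plane, let $T(\partial)$ be convolution with its inverse Laplace transform, a distribution supported in $[0,\infty)$. For series of order at least $n_0$, the equation $C(e^wx;k,\theta)v=g$ is transformed into
\begin{equation}\label{conv}
\sum_\alpha A_\alpha(\partial)(\zeta^\alpha\check v)=\check g.
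\end{equation}

\begin{lemma}\label{cont}
Let $\Omega\subset\{\re\zeta>0\}$ be a domain with $(0,1]\cdot\Omega\subset\Omega$. Let $\cC_kv=g$ with $v=v^\sharp$. Suppose that $\check g$ is holomorphic in $\Omega$ and that $\check v$ is holomorphic in $\Omega\cap\{|\zeta|<2\zeta_0\}$. If $P^k_\nu(1,\zeta/\nu)\ne0$ for $\zeta\in\Omega$, $|\zeta|\ge\zeta_0$, then $\check v$ extends holomorphically to $\Omega$.
\end{lemma}

\begin{proof}
Take $w=0$. We have $z^{-\chi}A(z,\zeta)\to P^k_\nu(1,\zeta/\nu)$ as $z\to\infty$, and $\chi\ge0$ by (N). Applying $\partial^{-\chi}$ to (\ref{conv}) gives
$$P^k_\nu(1,\zeta/\nu)\,\check v+\sum_\alpha\tilde K_\alpha*(\zeta^\alpha\check v)=\partial^{-\chi}\check g.$$
The kernels $\tilde K_\alpha$ are holomorphic on the Riemann surface of the logarithm, and are $O(\zeta^{\varepsilon-1})$ at $0$ for some $\varepsilon>0$. Split the integrals at a point $\zeta_1\in\Omega$ with $|\zeta_1|=3\zeta_0/2$. We obtain a linear Volterra equation of the second kind on thin triangles with vertex $\zeta_1$ around the ray through $\zeta_1$. Successive approximations continue $\check v$ along this ray as long as it stays in $\Omega$.
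\end{proof}

The next estimate is uniform in $k$ and in the length of the interval. Given $\zeta_0,\gamma>0$, put
$$N_R(V)=\bigl\|(1+\zeta/\zeta_0)e^{-\gamma\zeta}V\bigr\|_{L^2(0,R)}.$$

\begin{prop}\label{apriori}
For each $c>0$ there is $M$ with the following property. Let $k\in\BN^*$, $|w|\le1$, $0<\zeta_0<R$ and $\gamma\ge M(1+1/\zeta_0)$. Suppose that $|C|\ge c\Phi$ at all the points
$$(e^wz^{-\nu};k,z\zeta/\nu),\qquad\re z\ge\gamma/2,\quad\zeta_0\le\zeta\le R.$$
If $\check v,\check g\in L^2(0,R)$ satisfy (\ref{conv}), then
$$N_R(\check v)\le M\bigl(k^{-m}N_R(\check g)+N_{\zeta_0}(\check v)\bigr).$$
\end{prop}

\begin{proof}
If $\gamma\zeta_0$ is large, (\ref{symb}) gives $k^m+\sum|A_\alpha(z)|\zeta^\alpha\le M_1|A(z,\zeta)|$ at these points. Let $0<\eta<1$. Put $\zeta_n=\min\{R,e^{n\eta}\zeta_0\}$, $\Delta_0=(0,\zeta_0)$ and $\Delta_n=(\zeta_{n-1},\zeta_n)$, stopping when $\zeta_n=R$. Freezing the coefficients of (\ref{conv}) at $\zeta_n$, we get
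\begin{equation}\label{freeze}
\check v=\frac1{A(\partial,\zeta_n)}\check g-\sum_\alpha\frac{\zeta_n^\alpha A_\alpha(\partial)}{A(\partial,\zeta_n)}\Bigl[\bigl((\zeta/\zeta_n)^\alpha-1\bigr)\check v\Bigr].
\end{equation}

Suppose that $|T|\le1$ on $\re z\ge\gamma/2$. By Plancherel's theorem, $T(\partial)$ has norm at most $1$ for both weights $e^{-\gamma\zeta}$ and $e^{-\gamma\zeta/2}$. As a map from $L^2(\Delta_l)$ to $L^2(\Delta_n)$, it vanishes if $l>n$. If $l<n$, its norm for the weight $e^{-\gamma\zeta}$ is at most $e^{-\gamma(\zeta_{n-1}-\zeta_l)/2}$. Assume $\gamma\eta\zeta_0\ge4$. Then its norm for the weight in $N_R$ is at most $2e^3e^{l-n}$, for all $l\le n$.

On $\Delta_l$, $1\le l\le n$, we have $|(\zeta/\zeta_n)^\alpha-1|\le m(n-l+1)\eta$. Let $y_n$ and $g_n$ be the weighted norms of $\check v$ and $\check g$ on $\Delta_n$. For $n\ge1$, (\ref{freeze}) yields
$$y_n\le M_2\Bigl(k^{-m}\sum_{l=0}^ne^{l-n}g_l+e^{-n}y_0+\eta\sum_{l=1}^n(n-l+1)e^{l-n}y_l\Bigr),$$
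with $M_2$ independent of $\eta$. Take $\ell^2$ norms and use Young's inequality. For a small fixed $\eta$, the last sum is absorbed by the left side.
\end{proof}

\subsection{On a majorant equation}

Choose $r_0\le1$ so that $\sum A_{q,\bn}t^qY^{|\bn|}$ converges near $0$, where $A_{q,\bn}=\sup_{|x|\le r_0}|a_{q,\bn}|$, and so that the $c_{j,\alpha}$ are holomorphic for $|x|\le r_0$. We write $H_k=H^k(k-1)!^{s-1}$.

\begin{prop}\label{major}
Let $s\ge s_0$. Let $\|\cdot\|_h$, $0\le h<1$, be an increasing family of norms on $\BC[[x]]$, with the value $\infty$ allowed. Suppose that there are constants $M,H$ and an integer $B$ such that:
\begin{itemize}
\item[P$_1$)] $\|v\tilde v\|_h\le M\|v\|_h\|\tilde v\|_h$, and $\|a\|_h\le M\sup_{|x|\le r_0}|a|$ for holomorphic $a$;
\item[P$_2$)] $\|\theta^lv\|_h\le M(h'-h)^{-l}\|v\|_{h'}$ for $h<h'$ and $l\le B$;
\item[P$_3$)] $\|f_k\|_h\le H_k$ and $\|u_k\|_h\le Mk^{-m}\|\cC_ku_k\|_h+H_k$;
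\item[P$_4$)] $\|x^\mu\partial_x^\alpha u_k\|_h\le Mk^{\alpha+\nu_1[\alpha-\mu]_+}\sum_{l=0}^Bk^{-l}\|\theta^lu_k\|_h+H_k$ for $0\le\mu,\alpha\le m$.
\end{itemize}
Then $\|u_k\|_{1/2}\le\tilde H^kk!^{s-1}$, where $\tilde H$ depends only on $M,H,B$, $C$ and $R_2$.
\end{prop}

\begin{proof}
Let $L=m\sigma_0$. For a constant $M_2$ to be chosen, let $Y=\sum_{k\ge1}Y_kt^k$ solve
$$Y=(M+1)\sum_{k\ge1}k^LH^kt^k+M_2\sum_{q,\bn}A_{q,\bn}(q+|\bn|)^Lt^q(M_2Y)^{|\bn|}.$$
This series converges by the implicit function theorem, and $Y_k\ge k^LH^k$. It suffices to prove by induction that
\begin{equation}\label{ind}
\|u_k\|_h\le(k-1)!^{s-1}k^{-L}Y_k(1-h)^{-2B(k-1)}.
\end{equation}
By P$_4$), and P$_2$) with $h'=h+(1-h)/(k+1)$, this inequality implies
\begin{equation}\label{der}
\|k^jx^\mu\partial_x^\alpha u_k\|_h\le M_1(k-1)!^{s-1}k^{m'-L}Y_k(1-h)^{-B(2k-1)},
\end{equation}
where $m'=j+\alpha+\nu_1[\alpha-\mu]_+\le L$ and $M_1$ depends only on $M$ and $B$.

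Consider a term of the sum in (\ref{rec}), and put $\bar q=q+|\bn|\le k$. Let $\mu$ be the minimum of $m$ and the order of $a_{q,\bn}$. Move the factor $x^\mu$ from $a_{q,\bn}$ to a factor with the largest $k_\iota$; this $k_\iota$ is at least $k/\bar q$. Apply (\ref{der}) to that factor, and let $m'$ be its exponent. Apply (\ref{der}) with $\mu=0$ to the other factors, whose powers of $k_\iota$ are at most $1$.

The total power of $(1-h)^{-1}$ is $B(2k-2q-|\bn|)\le2B(k-1)$. Since $k-\bar q+1\ge k/\bar q$, condition (\ref{index}) gives
$$\prod_\iota(k_\iota-1)!^{s-1}\le(k-\bar q)!^{s-1}\le(k-1)!^{s-1}(k/\bar q)^{m-m'}.$$
Finally, $k^{-m}(k/\bar q)^{m-m'}(k/\bar q)^{m'-L}\le\bar q^Lk^{-L}$. So P$_1$) and P$_3$) give (\ref{ind}), provided that $M_2$ is large in terms of $M$, $M_1$ and $r_0$.
\end{proof}

\section{Proof of (i) of Theorem~\ref{main} and of Theorem~\ref{true}}\label{s4}

Let $s\ge s_0$. We regard $f$ and $u$ as elements of $\mathbb E_{s,H}[[x]]$, and increase $H$ when necessary. Part (i) follows by induction from the next statement.

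\begin{prop}\label{step}
If $f$ reaches level $1$, so does $u$. If $d\notin\Sigma_i$, and in the direction $d$ the series $f$ reaches level $i+1$ and $u$ reaches level $i$, then $u$ reaches level $i+1$.
\end{prop}

\subsection{Proof of Proposition~\ref{step}}

For the first assertion, let $\varepsilon$ be small and take
$$\|v\|_h=\sum_l|v_l|(\varepsilon e^h)^l/[l-m]_+!^{\nu_1}.$$
Properties P$_1$) and P$_2$) are immediate. Proposition 3 of \cite{LT} states that $\mathcal B[v]\ll k^{-m}A(x)\mathcal B[\cC_kv]$, where $\mathcal B[v]=\sum|v_l|x^l/[l-m]_+!^{\nu_1}$ and $A$ is a convergent series independent of $k$ and $v$. This gives P$_3$). The operator $x^\mu\partial_x^\alpha$ multiplies the norm of $x^l$ by at most $M(1+l)^{m'}$, with $m'=\alpha+\nu_1[\alpha-\mu]_+$. Since $(1+l)^{m'}\le Mk^{m'}(1+(l/k)^B)$ for $B\ge m\sigma_0$, we get P$_4$). Proposition~\ref{major} proves the first assertion.

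For the second assertion, rotate $x$ so that $d=0$.

\medskip
\noindent{\bf Step 1.} Choose $\zeta_0$ so that $\check u$ is holomorphic, with its asymptotic expansion, on a sector of radius $4\zeta_0$ around the positive axis. Take $c$ from Corollary~\ref{ell} with $r_1=e^{-1}(\zeta_0/\nu)^\nu$. Let $S=\{|\arg\zeta|<2\delta\}$, with $\delta\le1/4$ and $2\nu\delta\le\min\{c,1\}$. For small $\delta$ we have, on $S$,
\begin{equation}\label{loc}
|\check f_k^\sharp|\le H_ke^{A_0|\zeta|^\omega},\qquad|\check u_k^\sharp|\le H_k|\zeta|^J\quad(|\zeta|\le3\zeta_0).
\end{equation}
The coefficients of $u_k$ and $f_k$ of degree less than $n_0+m$ are also bounded by $H_k$.

Let $\mathcal A$ be the algebra of scalar series that reach level $i$ and whose transform extends to $S$, keeping its asymptotic expansion at $0$. It is stable under $\partial_x$. Letting $z\to+\infty$ in $|C|\ge c\Phi$ at $(z^{-\nu};k,z\zeta/\nu)$ shows that $P^k_\nu(1,\zeta/\nu)\ne0$ for $\zeta\in S$, $|\zeta|\ge\zeta_0$. Moreover,
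\begin{equation}\label{sharp}
\cC_ku_k^\sharp=(\cC_ku_k)^\sharp-\bigl(\cC_k(u_k-u_k^\sharp)\bigr)^\sharp.
\end{equation}
So (\ref{rec}) and Lemma~\ref{cont} give $u_k\in\mathcal A$ for all $k$, by induction.

\medskip
\noindent{\bf Step 2.} Let $R>\max\{1,\zeta_0\}$ and $\gamma=A_1R^{\omega-1}$, where $A_1$ is a large constant. For $v\in\mathcal A$ put
$$\|v\|=\sum_{l<n_0}|v_l|+N_R(\check v^\sharp),\qquad\|v\|_h=\sup_{|w|\le h\nu\delta}\|v(e^wx)\|,$$
and put $\|v\|_h=\infty$ for $v\notin\mathcal A$. We check P$_1$)--P$_4$) with $B=J+m$ and with constants \emph{independent of} $R$.

P$_1$). The weight $1+\zeta/\zeta_0$ is subadditive, and its inverse is in $L^2(0,\infty)$. Hence $N_R(V*\tilde V)\le MN_R(V)N_R(\tilde V)$. Convolution with each $K_l$ is bounded, because $K_l$ lies in the weighted $L^1$ space. Also $N_R(K_l)\le M(2/\gamma)^{\nu l-1}$ for $l\ge n_0$. These facts give P$_1$) when $A_1$ is large.

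P$_2$). This is Cauchy's inequality in $w$.

P$_3$). The bound for $f_k$ follows from (\ref{loc}), since $\zeta^\omega\le R^{\omega-1}\zeta$ on $(0,R)$. The points appearing in Proposition~\ref{apriori} satisfy the first three conditions in (\ref{region}). Since $(\omega-1)(\nu-\nu')=\nu'$, they also satisfy
$$|x||\rho|^{\nu'}\le M\gamma^{\nu'-\nu}R^{\nu'}=MA_1^{\nu'-\nu}\le c.$$
So that proposition applies to (\ref{sharp}). The last term of (\ref{sharp}) has norm at most $Mk^mH_k$, and the term $N_{\zeta_0}$ is bounded by (\ref{loc}).

P$_4$). We have $x^\mu\partial_x^\alpha=x^{\mu-\alpha}[\theta]_\alpha$, so only the case $p=\alpha-\mu>0$ needs proof. Let $y$ be $[\theta]_\alpha u_k$ with its terms of degree less than $n_0+p$ removed. Then $(x^\mu\partial_x^\alpha u_k)^\sharp=x^{-p}y$, and its transform is
$$\partial^{\nu p}\check y=k^{\nu p}\,T(\partial)(1+\partial/k)^J\check y,\qquad T(z)=\frac{(z/k)^{\nu p}}{(1+z/k)^J}.$$
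We have $|T|\le1$ for $\re z>0$, hence $|T'|\le1$ for $\re z\ge1$. Therefore $T(\partial)$ is uniformly bounded for $N_R$. For $l\le J$, the derivatives $\partial^l\check y$ are ordinary derivatives, since $\check y=O(\zeta^J)$. They are bounded by $MH_k$ on $(0,\zeta_0]$, by (\ref{loc}) and Cauchy's inequality. For $\zeta\ge\zeta_0$ they are bounded by $M\sum_{l'\le l}|\vartheta^{l'}\check y|$. The same holds after replacing $x$ by $e^wx$. Since $\nu\le\nu_1$, this proves P$_4$).

\medskip
\noindent{\bf Step 3.} Proposition~\ref{major} gives $\|u_k\|_{1/2}\le\tilde H^kk!^{s-1}$ for all $R$. These are $L^2$ bounds on the rays $|\arg\zeta|\le\delta/2$. Let $|\zeta|\ge\zeta_0$ and $|\arg\zeta|\le\delta/4$. Take $R=1+2|\zeta|$, and use the mean value inequality on the disc with centre $\zeta$ and radius $\delta\zeta_0/8$. We obtain
$$|\check u_k^\sharp(\zeta)|\le M\tilde H^kk!^{s-1}\exp(M|\zeta|^\omega).$$
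Thus $u$ reaches level $i+1$.\qed

\subsection{Proof of Theorem~\ref{true}}

Summation is a morphism of differential algebras, so the $U_k$ satisfy (\ref{rec}). Part (a) therefore follows from Theorem~\ref{main}(i).

For (b), put $v_k=x^{m(k-1)}u_k$. Since $s_0-1\le m\nu_1$ and $k!^ml!\le k^m(l+m(k-1))!$, the series $\sum v_kt^k$ reaches level $1$ with $s=1$. The $v_k$ satisfy (\ref{rec}) after the following replacements:
\begin{gather*}
C\to C'=C(x;k,\rho-m(k-1)),\qquad f\to x^{-m}f(x^mt,x),\\
\partial_x^{\alpha_\iota}\to x^{-\alpha_\iota}[\theta-m(k_\iota-1)]_{\alpha_\iota},\qquad a_{q,\bn}\to x^{m(q+|\bn|-1)}a_{q,\bn}.
\end{gather*}
The new coefficients are divisible by $x^m$, so (\ref{index}) holds with $s=1$.

Let $\Phi'$ be the function $\Phi$ attached to $C'$. If $|\rho|\ge Kk$ with $K$ large, then $|C'-C|+|\Phi'-\Phi|\le M\Phi/K$. If $|\rho|\le Kk$ in the region (\ref{region}) and $c\to0$, then $k\to\infty$ and $x\to0$. In that case (V) gives $C'\sim k^m$ and $\Phi'\sim2k^m$. Hence Corollary~\ref{ell} holds for $C'$.

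We now repeat Steps 2 and 3 at each level. Membership of $v_k$ in $\mathcal A$ follows from Theorem~\ref{main}(i), and the proof of P$_4$) is unchanged for the new derivatives. We get $\sum v_kt^k\in\cS_d^1$, so $|U_k|\le H^k|x|^{-m(k-1)}$ on a sector of the stated kind. On a slightly smaller sector, $|k^j\partial_x^\alpha U_k|\le\tilde H^k|x|^{-mk}$ for $(j,\alpha)\in I_m$. This proves (b).\qed

\section{Proof of (ii) of Theorem~\ref{main}}\label{s5}

Suppose, for a contradiction, that
\begin{equation}\label{hyp}
u\in\cS_d^s\quad\mbox{for all $d\in I$ and all $f\in\cS^1_d$}.
\end{equation}
Let $i$ be the least index with $I\cap\Sigma_i\ne\emptyset$. We use the notation of Section~\ref{s3} for this level.

\subsection{Some lemmas}

\begin{lemma}\label{first}
No direction of $I\cap\Sigma_i$ comes from a limit polynomial of the first kind.
\end{lemma}

\begin{proof}
Suppose that one comes from a zero $(X,Y)$ of $P^k_\beta$. By quasi-homogeneity, $(X_0,1)$ is a zero, where $X_0=XY^\beta$. Rotate $x$ so that $X_0>0$. Then $I$ contains a direction $d$ with $d=0$ if $\beta=\nu$, and with $|d|<(\nu-\beta)\pi/2$ if $\beta<\nu$.

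Put $z=x^{-1/\beta}$ and $\zeta_*=\beta X_0^{1/\beta}$. By the Hukuhara--Turrittin theorem \cite{wasow}, the equation $\cC_k\varphi=0$ has a solution $\varphi=\exp(-\zeta_*z+o(z))$ on a small sector around the positive axis. For small $x_0>0$, the Cauchy--Heine integral $\int_0^{x_0}\varphi(y)(y-x)^{-1}dy$ has the asymptotic expansion
$$v=\sum_lx^l\int_0^{x_0}\varphi(y)y^{-l-1}dy$$
on a sector of opening larger than $2\pi$. Its jump is $2\pi\ii\varphi$. So its image under $\cC_k$ is single-valued and bounded near $0$, and $g=\cC_kv$ converges. For $f=t^kg$ we have $u_k=v$. By (\ref{hyp}), $v$ is $\bk$-summable in the direction $d$.

It follows that the convergent series $V(\xi)=\sum v_l\xi^l/\Gamma(1+\beta l)$ continues along the whole positive axis. This is clear if $\beta=\nu$. If $\beta<\nu$, then $V$ is the acceleration of $V_i$ from level $1/\nu$ to level $1/\beta$. Along $d$, the function $V_i$ has exponential order at most $1/(\nu-\nu')<1/(\nu-\beta)$. So the acceleration integral converges in the unbounded sector $|\arg\xi-d|<(\nu-\beta)\pi/2$.

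On the other hand, $V(\xi)=\int_0^{x_0}\varphi(y)E_\beta(\xi/y)\,dy/y$, where $E_\beta$ is the Mittag-Leffler function. Near the positive axis, $E_\beta(y^\beta)=\beta^{-1}e^y+O(e^{(1-c)|y|})$ for some $c>0$. Hence $\int_{z_0}^\infty\varphi\,e^{\zeta z}dz/z$, with $z_0=x_0^{-1/\beta}$, extends holomorphically to $\zeta=\zeta_*$. By turning the path, it also extends to the half-planes $\re(e^{\ii\psi}(\zeta-\zeta_*))<0$ for small $|\psi|$. Laplace inversion along a contour passing to the right of $\zeta_*$ gives $\varphi=O(e^{-(\zeta_*+c')z})$ as $z\to+\infty$, with $c'>0$. This is a contradiction.
\end{proof}

So a direction of $I\cap\Sigma_i$ comes from some $P_{\tau,\beta}$. Put $b=(\nu-\beta)/\tau\ge0$. For $a\ge1/\tau$ define
$$Q_a(\Xi,Y)=P_{1/a,\,\nu-b/a}(\Xi Y^{-\nu},Y)=\sum\gamma_{j,\alpha}\,\Xi^{p_{j,\alpha}}Y^{\alpha-\nu p_{j,\alpha}}.$$
The sum is over the pairs for which $j+bp_{j,\alpha}+a(\alpha-\nu p_{j,\alpha})$ takes its maximal value $\chi(a)$. This function describes $C$ for $\rho=k^aY$ and $x\rho^\nu=k^b\Xi$. Note that
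\begin{equation}\label{scale}
b<(\nu-\nu')a.
\end{equation}
Call $a$ \emph{bad} if $Q_a$ has a zero with $\Xi\ne0$, $\arg\Xi\in I$ and $\re Y>0$.

A zero with $\re Y=0$, $Y\ne0$ would do as well. Indeed $Q_a(\cdot,Y)\not\equiv0$ because $C$ is not neutral, so Hurwitz's theorem allows us to move $Y$. In particular, $1/\tau$ is bad.

\begin{lemma}\label{largest}
There is a largest bad $a$. Let $(\Xi_*,Y_*)$ be a corresponding zero. Then:
\begin{itemize}
\item[(i)] $Q_a(\Xi_*,\cdot)\not\equiv0$.
\item[(ii)] There are $c,M_0>0$ and a neighbourhood $\mathcal K$ of $\Xi_*$ such that $|C|\ge c\Phi$ whenever $k\ge M_0$, $|\rho|\ge M_0k^a$, $|\arg\rho|\le\pi/2$ and $k^{-b}x\rho^\nu\in\mathcal K$.
\item[(iii)] We have $a\ge1$. If $a=1$, then $Q_a$ does not depend on $\Xi$, and $s=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\chi$ is piecewise affine, with finitely many corners. Between two corners, $Q_a$ is a fixed function $q(\Xi)Y^h$. At a corner,
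$$Q_a=q_-(\Xi)Y^{h_-}+\cdots+q_+(\Xi)Y^{h_+}$$
with increasing exponents, and the extreme terms belong to the adjacent intervals. If an interval is bad, so is its right endpoint, by Hurwitz's theorem with small $Y>0$.

The last, unbounded, interval is not bad. Its polynomial $q$ is the limit of $P^k_\nu(k^b\Xi,1)$, divided by a power of $k$, as $k\to\infty$. So a zero of $q$ with argument in $I$ would contradict Lemma~\ref{first}. Hence a largest bad $a$ exists, and it is a corner. Also $q_+(\Xi_*)\ne0$, which gives (i).

Take for $\mathcal K$ a small closed disc. If (ii) fails, apply Lemma~\ref{seq} with the forms $\log k$, $\log|\rho|-a\log k$ and $\log|x|+\nu\log|\rho|-b\log k$. We obtain a bad number larger than $a$, a contradiction.

For (iii), the pair $(m,0)$ has weight $m$, and the others have weight $j+a\alpha-(\nu a-b)p_{j,\alpha}$. If $a<1$, then $Q_a=1$. If $a=1$, only pairs with $j+\alpha=m$ and $p_{j,\alpha}=0$ occur. Since $Q_a$ has a zero, (V) fails in this case, and so $s=1$.
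\end{proof}

\subsection{A test equation}

Fix $a,\Xi_*,Y_*$ as in Lemma~\ref{largest}. Rotate $x$ so that $\Xi_*>0$ and $0\in I$. Put
$$\Lambda=k^a,\qquad\zeta_k=\nu(\Xi_*k^b)^{1/\nu},\qquad g_k=\sum_{l\ge n_0}\Gamma(\nu l)\zeta_k^{-\nu l}x^l,\qquad v_k=\cC_k^{-1}g_k.$$
By (\ref{scale}), both $\zeta_k/\Lambda$ and $\zeta_k^\omega/\Lambda$ tend to $0$ like negative powers of $k$. We have
$$G(\eta):=\zeta_k\check g_k(\zeta_k\eta)=\frac{\eta^{\nu n_0-1}}{1-\eta^\nu}.$$

Every series $\sum\epsilon_kg_kt^k$ with $\epsilon_k\in\{0,1\}$ reaches level $i$ in all directions. It is $\kappa_i$-summable for $d\not\equiv0$, and so it lies in $\cS_d^1$ for these $d$. Apply Proposition~\ref{step} with $R_2=0$. By the minimality of $i$, the $v_k$ reach level $i$ in all directions of $I$. By Lemmas~\ref{cont} and~\ref{first}, for small $\delta$ every $\check v_k$ is holomorphic in $\{|\arg\zeta|<2\delta\}\setminus[\zeta_k,\infty)$.

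\begin{prop}\label{test}
For a suitable small $\delta>0$, there is no $N\ge2$ such that
\begin{equation}\label{bound}
|\check v_k(\zeta)|\le N^kk!^{s-1}e^{N|\zeta|^\omega}\quad\mbox{for all $k\ge N$ and }\bigl||\arg\zeta|-\delta\bigr|\le\delta/N.
\end{equation}
\end{prop}

\begin{proof}
Put $Q=Q_a(\Xi_*,\cdot)$. Choose $\varrho>0$ with $4\varrho<\re Y_*$, such that $|Q|\ge c_1>0$ on the circle $|Y-Y_*|=\varrho$. We choose a small $\varepsilon$ first, and then $\delta\le\varepsilon$. Suppose that (\ref{bound}) holds for some $N$. We then fix a large $T$ and let $k\to\infty$.

Put $V(\eta)=\zeta_k\check v_k(\zeta_k\eta)$. On the two sectors in (\ref{bound}), for $|\eta|\le2T$, we have $|V|\le B_k$, where $B_k\ge1$ and
\begin{equation}\label{Bk}
\log B_k=o(\Lambda)\quad\mbox{if }a>1,\qquad\log B_k\le\Lambda\log N+o(\Lambda)\quad\mbox{if }a=1.
\end{equation}

\noindent{\bf Step 1.} We bound $V$ between the two sectors, almost up to its singular point $\eta=1$. Let $D_k$ be the supremum of $|V|$ for $|\eta|\le1-3\varepsilon$ and $|\arg\eta|\le\delta+\delta/N$. It is finite.

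Apply Proposition~\ref{apriori} on each ray of this sector, with
$$w=\ii\nu\arg\eta,\qquad\zeta_0=(1-3\varepsilon)\zeta_k,\qquad R=(1-\varepsilon)\zeta_k,\qquad\gamma=M\Lambda/\zeta_k.$$
Its hypothesis holds by Lemma~\ref{largest}(ii) if $M$ is large. Together with the mean value inequality, it gives for large $k$
$$|V(\eta)|\le e^{M_1\Lambda}(1+D_k)\qquad(|\eta|=1-2\varepsilon,\ |\arg\eta|\le\delta).$$
Here $M_1$ does not depend on $\varepsilon$, $\delta$ or $N$.

Choose an integer $n$ with $\frac\varepsilon2\bigl(\frac{1-2\varepsilon}{1-3\varepsilon}\bigr)^n\ge M_1+2$, and require $n\delta\le1$. Apply the maximum principle to
$$V(\eta)\exp\bigl(-\varepsilon\Lambda\eta^n/(1-3\varepsilon)^n\bigr)$$
on the sector $|\eta|\le1-2\varepsilon$, $|\arg\eta|\le\delta$. We get $D_k\le e^{\varepsilon\Lambda}\bigl(B_k+e^{-2\Lambda}(1+D_k)\bigr)$, and hence
\begin{equation}\label{Dk}
D_k\le3e^{\varepsilon\Lambda}B_k.
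\end{equation}

\noindent{\bf Step 2.} Let $\mathcal H$ be the path that goes radially from $Te^{-\ii\delta}$ to $(1-4\varepsilon)e^{-\ii\delta}$, then along the short arc to $(1-4\varepsilon)e^{\ii\delta}$, then radially to $Te^{\ii\delta}$. Put
$$\cM[Z](\rho)=\int_{\mathcal H}Z(\eta)\eta^{-\nu\rho}d\eta,\qquad W=\cM[V].$$
By (\ref{Dk}), there is $M_2$, depending only on $\nu$ and $Y_*$, such that for large $k$
\begin{equation}\label{Wb}
|W(\Lambda Y)|\le e^{M_2\varepsilon\Lambda}B_k\qquad(|Y-Y_*|\le3\varrho).
\end{equation}
By Cauchy's inequality, $\vartheta^lV=O(e^{\varepsilon\Lambda}B_k)$ on $(0,1]\cdot\mathcal H$ for $l\le m$.

Write $C=\sum_px^pL_p(\lambda,\rho)$. The polynomials $L_p$ have degree at most $m$, and their coefficients are bounded by $M^{p+1}$. With $K_0*$ the identity, the equation $\cC_kv_k=g_k$ reads
\begin{equation}\label{eqV}
\sum_{p\ge0}\zeta_k^{\nu p}\,K_p*L_p(k,\vartheta)V=G.
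\end{equation}
We apply $\cM$ at $\rho=\Lambda Y$ with $|Y-Y_*|\le\varrho$, so that $\re\rho\ge3\varrho\Lambda$. Let $\mathcal E$ denote any quantity of the form
$$e^{\varepsilon\Lambda+o(\Lambda)}B_k\,e^{\nu\delta|\rho|}\,T^{-\nu\re\rho}.$$
By (\ref{Bk}) we can fix $T$ so large that $\mathcal E\to0$. Closing $\mathcal H$ along $|\eta|=T$ gives $\cM[G]=2\pi\ii/\nu+O(\mathcal E)$.

The terms of (\ref{eqV}) with $p>\varrho\Lambda$ contribute at most
$$e^{O(\Lambda)}\sum_{p>\varrho\Lambda}\frac{(MT\zeta_k)^{\nu p}}{\Gamma(1+\nu p)},$$
which tends to $0$ because $\zeta_k=o(\Lambda)$. For $1\le p\le\varrho\Lambda$ and $Z=L_p(k,\vartheta)V$, we have
$$\cM[K_p*Z](\rho)=\frac1{\Gamma(\nu p)}\int_0^1(1-y)^{\nu p-1}y^{\nu(\rho-p)-1}\int_{y\mathcal H}Z(\eta)\eta^{-\nu(\rho-p)}d\eta\,dy.$$
By Cauchy's theorem, the integrals over $y\mathcal H$ and over $\mathcal H$ differ by integrals over the segments $[yT,T]e^{\pm\ii\delta}$. For $\lambda\ge2$ we have $y^{\lambda-1}\int_{yT}^T\eta^{-\lambda}d\eta\le T^{1-\lambda}$. Therefore
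$$\cM[K_p*Z](\rho)=\frac{\Gamma(\nu(\rho-p))}{\Gamma(\nu\rho)}\,\cM[Z](\rho-p)+O\Bigl(\mathcal E\,\frac{(MT)^{\nu p}}{\Gamma(1+\nu p)}\Bigr).$$
Multiplied by $\zeta_k^{\nu p}$, these errors add up to $\mathcal Ee^{O(\zeta_k)}$, which tends to $0$.

Next, integration by parts gives $\cM[Z](\rho-p)=L_p(k,\rho-p)W(\rho-p)+O(\mathcal E(MT)^{\nu p})$. By Stirling's formula, $|\Gamma(\nu(\rho-p))/\Gamma(\nu\rho)|\le(M/\Lambda)^{\nu p}$ for $p\le\varrho\Lambda$. So these errors also add up to $o(1)$. Setting $\Psi(Y)=\frac\nu{2\pi\ii}k^{\chi(a)}W(\Lambda Y)$, we obtain
\begin{equation}\label{diff}
\sum_{0\le p\le\varrho\Lambda}q_{p,k}(Y)\,\Psi(Y-p/\Lambda)=1+o(1)\qquad(|Y-Y_*|\le\varrho),
\end{equation}
uniformly in $Y$, where
$$q_{p,k}(Y)=k^{-\chi(a)}\zeta_k^{\nu p}\,\frac{\Gamma(\nu(\Lambda Y-p))}{\Gamma(\nu\Lambda Y)}\,L_p(k,\Lambda Y-p).$$

Let $q_p(Y)$ be the sum of the terms of $Q$ with $p_{j,\alpha}=p$. It is zero for $p$ larger than some $p_0$. For each $p$ we have $q_{p,k}\to q_p$ uniformly. Also $|q_{p,k}|\le M\Lambda^m(M\zeta_k/\Lambda)^{\nu p}$. Hence, for every fixed $K$,
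\begin{equation}\label{coef}
\sum_{p\le\varrho\Lambda}e^{Kp}\,|q_{p,k}-q_p|\to0\quad\mbox{uniformly for }|Y-Y_*|\le\varrho.
\end{equation}

\noindent{\bf Step 3.} We show that (\ref{diff}) is incompatible with $Q(Y_*)=0$. Let $\mathsf M(y)$ be the maximum of $|\Psi|$ for $|Y-Y_*|\le y$. By (\ref{diff}) at $Y_*$, the number $\mathsf M(\varrho)$ is bounded away from $0$. So (\ref{Bk}) and (\ref{Wb}) give
$$\mathsf M(3\varrho)\le e^{K\varrho\Lambda}\mathsf M(\varrho),$$
where $K=2M_2\varepsilon/\varrho$ if $a>1$, and $K$ is some constant if $a=1$. By the three circles theorem,
\begin{equation}\label{three}
\mathsf M(\varrho+y/\Lambda)\le e^{Ky}\mathsf M(\varrho)\qquad(0\le y\le2\varrho\Lambda).
\end{equation}
Now (\ref{diff}) and (\ref{coef}) give
$$\sum_{p\le p_0}q_p(Y)\Psi(Y-p/\Lambda)=1+o(\mathsf M(\varrho)).$$

If $a=1$, only the term $p=0$ is present, by Lemma~\ref{largest}(iii). If $a>1$, we may assume $Kp_0\le1$. Then (\ref{three}) and the Schwarz lemma, on the disc with centre $Y$ and radius $1/(K\Lambda)$, give
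$$|\Psi(Y-p/\Lambda)-\Psi(Y)|\le2eKp\,\mathsf M(\varrho)\qquad(p\le p_0).$$
In both cases, for large $k$,
$$|Q(Y)\Psi(Y)-1|\le M_3\varepsilon\,\mathsf M(\varrho)\qquad(|Y-Y_*|\le\varrho),$$
where $M_3$ does not depend on $\varepsilon$, $\delta$, $N$ or $T$.

At the centre this says $1\le M_3\varepsilon\mathsf M(\varrho)$. On the boundary it gives $c_1\mathsf M(\varrho)\le1+M_3\varepsilon\mathsf M(\varrho)$. Hence $c_1\le2M_3\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

\subsection{Completion of the proof of (ii) of Theorem~\ref{main}}

By Proposition~\ref{test}, there are indices $k_2<k_3<\cdots$ and points $\zeta^{(N)}$ in the sectors of (\ref{bound}) such that the inequality in (\ref{bound}) fails for $k=k_N$ and $\zeta=\zeta^{(N)}$.

We construct $f=\sum\epsilon_kg_kt^k$ inductively, with $\epsilon_k\in\{0,1\}$. By (\ref{rec}),
$$u_k^\sharp=y_k^\sharp+\epsilon_kv_k,$$
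where $y_k$ is the $k$th coefficient of the solution with inhomogeneous term $\sum_{l<k}\epsilon_lg_lt^l$. By (\ref{hyp}), $\check y_k^\sharp$ is holomorphic for $0<|\arg\zeta|<2\delta$. For $k=k_N$, choose $\epsilon_k$ so that $|\check u_k^\sharp(\zeta^{(N)})|\ge\frac12|\check v_k(\zeta^{(N)})|$. Put $\epsilon_k=0$ for the other $k$. Then
$$|\check u^\sharp_{k_N}(\zeta^{(N)})|\ge\tfrac12N^{k_N}k_N!^{s-1}\exp\bigl(N|\zeta^{(N)}|^\omega\bigr),\qquad|\arg\zeta^{(N)}|\to\delta.$$
So $u$ does not belong to both $\cS^s_{\nu\delta}$ and $\cS^s_{-\nu\delta}$, although $f\in\cS^1_{\pm\nu\delta}$. This contradicts (\ref{hyp}).\qed

\section{Proof of Theorem~\ref{counter}}\label{s6}

For (\ref{ex}) we have $C=(\lambda-x\rho)(\lambda-b\rho)$ and $R_2=\frac t{1-t}(z_{1,0}-bxz_{0,1})$. The vertices of $\mathcal N_0$ are $(2,0)$ and $(1,1)$, and $|C(0;k,l)|=k|k-bl|\ge c(k^2+kl)$. The indices follow from their definitions. The substitution
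$$(t\partial_t-b\theta)u=\frac t{1-t}W$$
turns (\ref{ex}) into $(t\partial_t+1-x^2\partial_x)W=x$. This gives the formula for $u$. If $\re b<0$ and $\bk=(1)$, then $\Sigma=2\pi\mathbb Z$, and Theorem~\ref{main}(i) applies.

Let $b=2+\ii$, and suppose that a solution $\sum U_kt^k$ as in the statement exists. Choose a point $x_0$ in the sector with argument $\varphi\in(-\pi/2,3\pi/2)\setminus\{0,\pi/2\}$. The corresponding function $W$ has the form
$$W=E(x)+\sum_{n\ge1}c_ne^{-n/x}t^{n-1},\qquad E(x)=\int_0^{\infty e^{\ii\varphi}}\frac{e^{-\xi/x}}{1-\xi}\,d\xi.$$
Convergence at $x=x_0$ gives $|c_n|\le H^n$. If $\cos\varphi<0$, the asymptotic expansions force $c_n=0$ for all $n$. We have
$$(k-b\theta)U_k=w_k:=E+\sum_{n\le k}c_ne^{-n/x}.$$

Put $\mu=k/b=k(2-\ii)/5$. Since $U_k$ has a power series expansion and $\mu\notin\mathbb Z$, the Hadamard finite part of $\int_0^{x_0}w_kx^{-\mu}dx/x$ equals $-bx_0^{-\mu}U_k(x_0)$. This is $O(H^k)$, after increasing $H$. The integral along the rest of the ray is also $O(H^k)$, because $|w_k|\le H^k\log(2+|x|)$ there. Thus
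\begin{equation}\label{fp}
\mathrm{f.p.}\int_0^{\infty e^{\ii\varphi}}w_kx^{-\mu}\,\frac{dx}x=O(H^k).
\end{equation}

We now compute this integral. The term $e^{-n/x}$ occurs only if $|\varphi|<\pi/2$, and it contributes $\Gamma(\mu)n^{-\mu}$. For $0<\re\mu<1$, the term $E$ contributes
$$\Gamma(\mu)\int_0^{\infty e^{\ii\varphi}}\frac{\xi^{-\mu}}{1-\xi}\,d\xi=-\Gamma(\mu)\frac{\pi e^{\mp\ii\pi\mu}}{\sin\pi\mu}\qquad(\pm\varphi>0).$$
The finite part is the analytic continuation of this expression in $\mu$. Put $q=e^{-2\pi\ii/b}$, so that $|q|=e^{-2\pi/5}<1$. Then the left side of (\ref{fp}) is $\Gamma(k/b)\beta_k$, where
$$\beta_k=-2\pi\ii\sum_{j\ge j_0}q^{jk}+\sum_{n\le k}c_nn^{-k/b},\qquad j_0\in\{0,1\}.$$

Since $\log|\Gamma(k/b)|=\frac25k\log k+O(k)$, it follows from (\ref{fp}) that $\sum_{k\ge1}\beta_kT^k$ is an entire function. On the other hand,
$$\sum_{k\ge1}\beta_kT^k=-2\pi\ii\sum_{j\ge j_0}\frac{q^jT}{1-q^jT}+\sum_{n\ge1}c_n\frac{(n^{-1/b}T)^n}{1-n^{-1/b}T},$$
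and both series on the right define meromorphic functions on $\BC$. The pole of the first at $T=1/q$ must cancel, so $q=n^{-1/b}$ for some $n$. This means that $\log n-2\pi\ii=2\pi\ii\,l(2+\ii)$ for some $l\in\mathbb Z$. Taking imaginary parts gives $-1=2l$, which is impossible.\qed

\end{document}
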